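\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[Long-range order for random Lipschitz functions]{Long-range order for random Lipschitz functions\\ on graphs with almost no expansion}
\author{Claude}
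\date{Autonomous unpublished manuscript}

\begin{abstract}
I\c{s}\i k and Park (2024) showed that a random $M$-Lipschitz function on an $n$-vertex graph typically has range $\Omega(Mr)$, where $r$ is the radius at which balls reach volume $\log n$. They also conjectured that on a blown-up cycle the range drops to $M+1$ when the degree has order $M\log(Mn)$. We prove that random $M$-Lipschitz functions on a regular graph have long-range order under a polylogarithmic isoperimetric inequality. It follows that, for fixed $M$, their lower bound has the right order on every vertex-transitive graph of large enough degree and diameter at most $cn/\log n$; that the range is typically at most $M+1$ on every vertex-transitive graph of degree at least $CM^2\log n$, which is best possible up to $C$; and that their conjecture holds whenever the cycle has length at least $M$. We also obtain long-range order on every infinite vertex-transitive graph of superlinear growth and degree at least $CM^2\log(2M)$, and on $\Z^m$ for $M\le cm/\log m$, where the previous bound was roughly $M\le m^{1/8}$.
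\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $G=(V,E)$ be a connected graph and $M$ a positive integer. A function $f:V\to\Z$ is \textit{$M$-Lipschitz} if it changes by at most $M$ along each edge. For finite $G$, let $\Lip_{v_0}(G;M)$ be the set of such functions that vanish at a fixed vertex $v_0$, and let
\[R(f)=\max f-\min f+1\]
be the \textit{range} of $f$. We write $f\in_R X$ when $f$ is uniform in $X$.

Every function with values in an interval $[a,a+M]$ is $M$-Lipschitz, and these intervals are the ground states of the model. The basic question, which for the closely related $\Z$-homomorphisms goes back to \cite{BHM}, is to decide on which graphs a typical function stays close to a single ground state. Positive answers are known for expanders \cite{PSY,KLP,DP} and for particular graphs: the Hamming cube \cite{Kahn,Galvin}, high-dimensional lattices and tori \cite{Peled,PS}, and blown-up cycles \cite{BYY,IP}. In the other direction there is a general obstruction. It was found by Benjamini, Yadin, and Yehudayoff \cite{BYY} and extended to all $M$ by I\c{s}\i k and Park.

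\begin{thm}[Theorem 1.1 in \cite{IP}]\label{thm.IP}
For some absolute $c>0$, if $G$ has $n$ vertices and all its balls of radius $r-1$ have at most $c\log n$ vertices, then $f\in_R\Lip_{v_0}(G;M)$ has $R(f)\ge Mr/2$ with probability $1-o_n(1)$.
\end{thm}

Our first result says that this is the only obstruction on vertex-transitive graphs of large degree, unless the graph is essentially one-dimensional. For a vertex-transitive graph of degree $d$ on $n\le\infty$ vertices, put
\[K=\begin{cases} M+M^2d/n & \text{if $G$ is also edge-transitive,}\\ M^2&\text{otherwise.}\end{cases}\]

\begin{thm}\label{MT_finite}
There are absolute constants $c,C>0$ with the following property. Let $G$ be a connected vertex-transitive graph of degree $d$ on $n<\infty$ vertices, with
\begin{equation}\label{hyp.trans}
d\ge CK\log(2M)\qquad\text{and}\qquad \diam(G)\le\frac{n}{CK\log n},
\end{equation}
and let $f\in_R\Lip_{v_0}(G;M)$.
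\begin{enumerate}
\item[(a)] For all $u,v\in V$ and $k\ge1$, we have $\pr(f(u)-f(v)\ge M+k)\le e^{-ckd/K}$.
\item[(b)] If $r\ge1$ and $|B_r(v_0)|\ge C(K/M)\log n$, then $\pr(R(f)>6Mr)\le 1/n$.
\end{enumerate}
\end{thm}

Part (a) is what we mean by long-range order: the bound does not depend on the distance between $u$ and $v$. The degree may stay bounded as $n\to\infty$. A similar condition on the diameter appears in the work of Hutchcroft and Tointon \cite{HT} on percolation.

\begin{cor}\label{cor.range}
Under \eqref{hyp.trans}, let $r_G$ be the least $r\ge1$ with $|B_r(v_0)|\ge\log n$. Then with probability $1-o_n(1)$,
\[\Omega(Mr_G)\le R(f)\le O(Kr_G).\]
\end{cor}

\begin{proof}[Derivation of Corollary \ref{cor.range}]
Packing balls along a geodesic gives $|B_{3kr}(v_0)|\ge\min\{n,k|B_r(v_0)|\}$. Hence Theorem \ref{thm.IP} applies with some $r=\Omega(r_G)$, and Theorem \ref{MT_finite}(b) applies with some $r=O(Kr_G/M)$.
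\end{proof}

This determines the order of the range when $M$ is fixed. For edge-transitive graphs with $n\ge Md$ it gives $R(f)=\Theta(Mr_G)$ with absolute constants.

Now let $G$ be infinite and locally finite. A \textit{domain} is a finite set $\Lambda\sub V$ whose complement has no finite component. Let $\Lip_\Lambda(G;M)$ be the set of $M$-Lipschitz functions on $G[\Lambda]$ that take values in $[0,M]$ at every vertex with a neighbor outside $\Lambda$. We say that $G$ has \textit{superlinear growth} if $\sup_r|B_r(v)|/r=\infty$.

\begin{thm}\label{MT_infinite}
There are absolute constants $c,C>0$ with the following property. Let $G$ be an infinite connected vertex-transitive graph of superlinear growth and degree $d\ge CK\log(2M)$. Let $\Lambda$ be a domain and $f\in_R\Lip_\Lambda(G;M)$. Then for all $v\in\Lambda$ and $k\ge1$,
\[\pr(f(v)\ge M+k)=\pr(f(v)\le -k)\le e^{-ckd/K}.\]
\end{thm}

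On $\Z^m$ we have $K=M$, so we get long-range order for $M\le cm/\log m$. Peled \cite{Peled} proved it for $M=1$ and large $m$. Peled and Spinka \cite[Section 1.3.3]{PS} reached $M\le cm^{1/8}/\log^{5/4}m$, and also classified the periodic maximal-entropy Gibbs states in that range. Our bound corresponds to the fugacity $C\log m/m$ recently reached by Hadas and Peled \cite{HP} for the hard-core model, with $1/M$ in the role of the fugacity. Theorem \ref{MT_infinite} also covers recurrent graphs, for instance every Cayley graph of $\Z^2$ of large enough degree.

Both theorems come from a criterion that needs no symmetry. Let $G$ be $d$-regular on $n\le\infty$ vertices, and write
\[D=d+1,\qquad q=M+1.\]
Fix a \textit{fractional matching} $\mu$, that is, a function $\mu:E\to[0,1]$ with $\sum_{e\ni v}\mu(e)\le1$ for every $v$. The choice $\mu=0$ is allowed. Give each edge the weight
\[w(e)=\frac1D+\frac{\mu(e)}{q}.\]
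With $\partial A$ the edge boundary of $A$, define
\[h(s)=\min\Big\{\frac n{2q},\ \inf\big\{w(\partial A): A\sub V\text{ finite},\ s\le|A|\le n/2\big\}\Big\},\qquad h_j=h(2^jD/8),\]
and
\[\theta=\frac{\log D}{h_0}+\sum_{j\ge0:\ 2^jD\le 2n}\frac1{h_j}.\]
Let $\beta_r$ be the minimum size of a ball of radius $r$.

\begin{thm}\label{MT_general}
There are absolute constants $c_0,c>0$ such that the following hold for every connected $d$-regular graph with $\theta\le c_0/M$, and all $k,r\ge1$.
\begin{enumerate}
\item[(a)] If $G$ is finite, $f\in_R\Lip_{v_0}(G;M)$ and $u,v\in V$, then
\begin{align}
\pr\big(f(u)-f(v)\ge M+k\big)&\le e^{-ckh_0/M},\label{tail1}\\
\pr\big(f(u)-f(v)\ge (2r+3)M+k\big)&\le e^{-ck\,h(\beta_r/2)/M}.\label{tail2}
\end{align}
\item[(b)] If $G$ is infinite, $\Lambda$ is a domain, $f\in_R\Lip_\Lambda(G;M)$ and $u\in\Lambda$, then $\pr(f(u)\ge M+k)\le e^{-ckh_0/M}$.
\end{enumerate}
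\end{thm}

For example, the hypothesis holds with $\mu=0$ if $n\ge CM^2\log(2M)$ and
\[|\partial A|\ge CMd\log^2(2|A|)\qquad\text{whenever } D/8\le|A|\le n/2.\]
In contrast, the results on expanders in \cite{PSY,KLP} require boundaries that are linear in $|A|$. The dyadic sum in $\theta$ also appears in a recent criterion for percolation due to Hartarsky, Severo, and Teixeira \cite{HST}. Our hypothesis forces $M=O(d/\log d)$, so we say nothing about $M\gg d$ or about real-valued functions.

\subsection*{Graphs with logarithmic degree}
When the degree is logarithmic, one can ask for the whole function to lie in one ground state. Let $C_{\ell,k}$ be the graph obtained from a cycle of even length $\ell$ by replacing each vertex by $k$ vertices and each edge by a complete bipartite graph. For $\Z$-homomorphisms on $C_{\ell,k}$ the threshold was found in \cite{BYY}. For $M$-Lipschitz functions, I\c{s}\i k and Park \cite[Theorem 1.7]{IP} proved that $R(f)\le M+1$ is likely when $k\gg M^2\log(M\ell)$, and conjectured that $k\gg M\log(M\ell)$ suffices. The next theorem shows that their bound holds on all vertex-transitive graphs, and that edge-transitivity is what saves a factor of $M$.

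\begin{thm}\label{MT_log}
There are absolute constants $c,C>0$ such that if $G$ is a connected vertex-transitive graph on $n$ vertices with degree $d\ge CK\log n$, then $f\in_R\Lip_{v_0}(G;M)$ satisfies
\[\pr(R(f)\le M+1)\ge1-e^{-cd/K}.\]
\end{thm}

\begin{cor}\label{cor.cycle}
There is an absolute constant $C$ such that if $k\ge C(M+M^2/\ell)\log(M\ell)$, then $f\in_R\Lip_{v_0}(C_{\ell,k};M)$ has $R(f)\le M+1$ with probability at least $1-1/(M\ell)$.
\end{cor}

\begin{proof}[Derivation of Theorem \ref{MT_log} and Corollary \ref{cor.cycle}]
The balls of radius $1$ around every third vertex of a geodesic are disjoint, so
\begin{equation}\label{diam}
\diam(G)\le 3n/D.
\end{equation}
Also $n>d\ge2M$. Thus \eqref{hyp.trans} holds, and Theorem \ref{MT_log} follows from Theorem \ref{MT_finite}(a) by a union bound over $u,v$. The graph $C_{\ell,k}$ is vertex- and edge-transitive, with $n=\ell k$, $d=2k$ and $K=M+2M^2/\ell$, which gives the corollary.
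\end{proof}

Corollary \ref{cor.cycle} proves the conjecture for $\ell\ge M$, and some condition of this kind is necessary. The next example shows that each term in the definition of $K$ is needed. Parts (i) and (iii) are observations from \cite{IP}.

\begin{example}
At most $q^n$ functions in $\Lip_{v_0}(G;M)$ have range at most $M+1$. We compare this with the number of functions with minimum $0$ and maximum $M+1$.

(i) Give one vertex the value $M+1$, its neighbors values in $[1,M]$, and the other vertices values in $[0,M]$, using $0$ at least once. If $n\ge D+q$, this gives at least $\frac n{2q}e^{-d/M}q^n$ functions. So $\pr(R(f)\le M+1)=o_n(1)$ on any $d$-regular graph with $n\ge q^2$ and $d\le\frac14M\log n$.

(ii) Fix $M\ge5$. Let $G$ be the Cartesian product of a long $\ell$-cycle and a clique of order $k=\lfloor\frac14q^2\log\ell\rfloor$. Choose an arc of between $2$ and $\ell-2$ cliques, and use values in $[1,M+1]$ on the arc and in $[0,M]$ off it. This gives $(1-q^{-2})^{2k}q^n$ Lipschitz functions. In all but a fraction $2\ell e^{-k/(q+1)}=o(1)$ of them, every clique takes both of its extreme values, so the arc is determined. Summing over arcs gives more than $\ell q^n$ functions. Hence $M^2\log n$ is the right order for general vertex-transitive graphs.

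(iii) Let $G$ be regular and bipartite with $M\ll n\le M^2$. Using $[0,M+1]$ on one side and $[1,M]$ on the other gives $(1-q^{-2})^{n/2}q^n\ge q^n/2$ functions, almost all of range $M+2$. So the term $M^2d/n$ cannot be dropped.
\end{example}

\noindent\textit{Organization.} Section \ref{sec.prelim} collects some tools. In Section \ref{sec.general} we prove Theorem \ref{MT_general}, apart from a lemma on approximating cuts, which is proved in Section \ref{sec.approx}. Theorems \ref{MT_finite} and \ref{MT_infinite} are deduced in Section \ref{sec.trans}.

\medskip\noindent\textit{Notation.} Logarithms are natural, and $[a,b]$ denotes an interval of integers when it describes values of $f$. We write $B_r(X)$ for the set of vertices within distance $r$ of $X$. Distances to a set of edges are measured to their ends. The weight of a set of edges is the sum of their weights. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

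\section{Basics on cuts and probability}\label{sec.prelim}

In a connected locally finite multigraph, a \textit{cut} is a set of edges $\partial S$ with $S$ finite or cofinite. Its \textit{sides} are $S$ and the complement of $S$, and they are determined by the cut. A cut \textit{separates} a pair of vertices if they lie on different sides. A \textit{bond} is a minimal nonempty cut. Since $\partial S\sd\partial S'=\partial(S\sd S')$, every cut is a disjoint union of bonds. In a finite graph, a nonempty cut is a bond if and only if both sides are connected.

We use Janson's form of Suen's inequality.

\begin{lem}[Theorem 2 in \cite{Janson}]\label{lem.Suen}
Let $(A_i)$ be finitely many events. Let $\sim$ be a graph on the indices such that any two disjoint subfamilies with no edge between them are independent. Put
\[\lambda=\sum_i\pr(A_i),\qquad \Delta=\frac12\sum_i\sum_{j\sim i}\pr(A_i\cap A_j),\qquad \eta=\max_i\sum_{j\sim i}\pr(A_j).\]
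Then the probability that no $A_i$ occurs is at most $\exp(-\lambda+\Delta e^{2\eta})$.
\end{lem}

The next lemma rounds any set to a union of large cells. Its first step is the standard construction of a domatic partition \cite{FHKS}.

\begin{lem}\label{lem.cells}
Let $H$ be a $D$-regular graph, with $D$ sufficiently large. There is a family of at most $2D$ partitions of $V(H)$ into finite cells of size at least $D/(1000\log D)$ with the following property. For every finite $S\sub V(H)$, one of the partitions has a union of cells $S^*$ with $|S\sd S^*|\le 8|\partial S|/D$.
\end{lem}

\begin{proof}
Let $r=\lfloor D/(100\log D)\rfloor$, $L=D/r$ and $k=\lceil 3L/2\rceil\le 2L$. Split the vertices into $r$ classes uniformly at random. By Chernoff's bound, a given neighborhood has between $L/2$ and $3L/2$ vertices in every class with probability at least $1-2D^{-7}$. This event is independent of all but at most $D^2$ of the others. By the local lemma (and compactness, if $H$ is infinite), some splitting has this property at every vertex.

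Fix a class $T$. Form a bipartite multigraph between $V(H)$ and a copy of $T$ by joining each $x$ to each of its neighbors in $T$ by between one and four edges, so that $x$ has degree exactly $k$. Every vertex on the $T$ side has degree at least $D$. Split it into at least $\lfloor D/k\rfloor$ vertices of degree $k$ and at most one of smaller degree. By K\"onig's theorem the edges can now be properly colored with $k$ colors. Each color defines a map $\pi:V(H)\to T$ with $\pi(x)\sim x$, whose fibers have size at least $\lfloor D/k\rfloor\ge D/(1000\log D)$. These fibers are the cells.

Over all classes we get $rk\in[D,2D]$ maps, and for given $x,y$ at most four of them have $\pi(x)=y$. So $\sum_\pi|S\sd\pi^{-1}(S)|\le8|\partial S|$, and the lemma follows by averaging.
\end{proof}

\section{Proof of Theorem \ref{MT_general}}\label{sec.general}

\subsection{Proof sketch}
As in \cite{GK,Peled,PS}, we combine a Peierls argument with approximations of contours in the spirit of Sapozhenko \cite{Sap}. The main new point is the definition of the contours. We enclose $f$ in a product of intervals, called a frame, in which few pairs of adjacent intervals allow a violation of the Lipschitz condition. Among all such frames we choose one of minimum total gradient, or energy, and take its level sets. Then we show:

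(i) a given frame of energy $t$ occurs with probability about $e^{-\Omega(t/M)}$ (Lemma \ref{lem.Peierls});

(ii) contours of energy $t$ have only $e^{O(\theta t)}$ approximations (Lemma \ref{lem.approx});

(iii) each approximation can be cheaply refined to a frame as in (i) (Lemma \ref{lem.container}).

\noindent The refinement does not recover the original frame, and it need not: by minimality, it cannot have smaller energy. The probability in (i) then beats the count in (ii) when $\theta\le c_0/M$.

\subsection{Set-up}
Put $\kappa=h_0$. A set of $\lceil D/8\rceil$ vertices shows that $\kappa\le D$. Therefore
\begin{equation}\label{params}
\theta\kappa\ge\log D\qquad\text{and}\qquad D\ge\kappa\ge c_0^{-1}M\log D.
\end{equation}
By taking $c_0$ small we may assume that $D/q$ and $\kappa/q$ exceed any given constant. We treat finite and infinite $G$ together. In the finite case put $\Lambda=V$. In the infinite case extend $f$ by $0$ outside $\Lambda$, which keeps it $M$-Lipschitz.

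Let $H$ be the bipartite graph with a \textit{plus} vertex $v^+$ and a \textit{minus} vertex $v^-$ for each $v\in V$ (the \textit{lifts} of $v$), and an edge $u^+v^-$ whenever $u\sim v$ or $u=v$. It is connected and $D$-regular. (For $M=1$, compare Yadin's bijection in \cite{Peled}.) Write $\tilde A$ for the set of lifts of $A\sub V$. Set
\[w(u^+v^-)=w(uv)\quad\text{for }u\sim v,\qquad w(v^+v^-)=\frac1D+\frac1q.\]
Every edge of $H$ has weight at least $1/D$, and the total weight at a vertex is at most $2$.

\begin{lem}\label{lem.iso}
If both sides of a cut of $H$ have at least $s$ vertices, then the cut has weight at least $h(s/4)$.
\end{lem}

\begin{proof}
Let $S$ be the smaller side, so that $s\le|S|\le n$, and let $A\sub V$ be its projection. Each edge of $\partial A$ has a lift in $\partial S$. If $|A|\le3n/4$, then $A$ and $V\setminus A$ both have at least $s/4$ vertices, and we are done. Otherwise $2|A|-|S|\ge n/2$ vertices have exactly one lift in $S$, so $w(\partial S)\ge n/(2q)$.
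\end{proof}

A \textit{frame} is a function $\phi:V(H)\to\Z$, which we think of as assigning the interval $[\phi(v^-),\phi(v^+)+M]$ to each $v\in V$. An edge $u^+v^-$ is a \textit{conflict} if $\phi(u^+)>\phi(v^-)$. In the infinite case we also require that a frame vanish outside $\tilde\Lambda$, and that its conflicts have both ends in $\tilde\Lambda$. A frame is \textit{tame} if every vertex lies in at most $D/1000$ conflicts. Define
\[\cE(\phi)=\sum_{xy\in E(H)}w(xy)|\phi(x)-\phi(y)|,\qquad \delta_v=\phi(v^+)-\phi(v^-),\qquad W(\phi)=\sum_v\delta_v.\]
We call $\cE(\phi)$ the \textit{energy} of $\phi$. By regularity,
\begin{equation}\label{width}
W(\phi)=\frac1D\sum_{u^+v^-\in E(H)}\big(\phi(u^+)-\phi(v^-)\big),\qquad\text{so}\quad|W(\phi)|\le\cE(\phi).
\end{equation}

Put $\bar f(v^+)=f(v)-M$ and $\bar f(v^-)=f(v)$. The Lipschitz condition says that $\bar f(u^+)\le\bar f(v^-)$ on every edge of $H$. We say that $\phi$ \textit{holds} $f$ at a plus vertex if $\phi\ge\bar f$ there, and at a minus vertex if $\phi\le\bar f$ there.

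If $\phi$ is tame, then for each $v$ there is $u\sim v$ such that neither $v^+u^-$ nor $u^+v^-$ is a conflict, and this gives $\delta_v\le-\delta_u$. So if $\phi$ is tame and $\delta_u\ge-M$ for all $u$, then
\begin{equation}\label{bounds}
|\delta_v|\le M\ \text{ for all }v,\qquad f(v)-2M\le\phi(v^\pm)\le f(v)+M\ \text{ if $\phi$ holds $f$ at $v^+$ and $v^-$.}
\end{equation}
In particular, only finitely many tame frames hold $f$ everywhere. There is at least one, namely $\bar f\cdot\one_{\tilde\Lambda}$, which has no conflicts. For each $f$, fix one of minimum energy and call it $\phi_f$.

We now decompose $\phi_f$ into bonds. In the infinite case, ``connected'' and ``component'' refer here to the finite graph obtained from $H$ by identifying all vertices outside $\tilde\Lambda$. Bonds of that graph are bonds of $H$, because $\Lambda$ is a domain. For each $i\in\Z$, each component $U$ of $\{\phi_f\ge i\}$, and each component $L$ of the complement of $U$, form the set $S=V(H)\setminus L$. Let $\cB(f)$ be the multiset of these sets. Both $S$ and $L$ are connected, so $\partial S$ is a bond. An edge $yz$ with $\phi_f(y)\ge\phi_f(z)$ lies in exactly $\phi_f(y)-\phi_f(z)$ of these bonds, always with $y\in S$. Hence
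\begin{equation}\label{decomp}
\phi_f=\text{const}+\sum_{S\in\cB(f)}\one_S,
\end{equation}
and there is no cancellation in the gradient of this sum.

For $g:V(H)\to\mathbb R$, let $Pg(y)$ be the average of $g$ over the neighborhood $N(y)$ in $H$. Call $S\sub V(H)$ \textit{thick} if $\partial S$ is a bond, every vertex of $S$ is within distance $1$ of $\{P\one_S\ge3/4\}$, and every other vertex is within distance $1$ of $\{P\one_S\le1/4\}$. Both sides then have at least $3D/4$ vertices, so by Lemma \ref{lem.iso},
\begin{equation}\label{thick.weight}
w(\partial S)\ge\kappa\qquad\text{for every thick }S.
\end{equation}

\begin{lem}\label{lem.bonds}
Let $S,S_1\in\cB(f)$.
\begin{enumerate}
\item[(a)] We have $P\one_S\ge3/4$ at plus vertices of $S$, and $P\one_S\le1/4$ at minus vertices outside $S$. Moreover, $S$ is thick.
\item[(b)] If $\partial S\cap\partial S_1=\emptyset$, then all ends of edges of $\partial S_1$ lie on one side of $\partial S$.
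\end{enumerate}
\end{lem}

\begin{proof}
(a) An edge of $\partial S$ at a plus vertex of $S$, or at a minus vertex outside $S$, is a conflict. So the first statement follows from tameness. Suppose a minus vertex $y\in S$ has no neighbor in $S$. Then $\phi_f$ is larger at $y$ than at all its neighbors, and in particular $y\in\tilde\Lambda$. Lowering $\phi_f(y)$ by one creates no conflict, still holds $f$, and reduces the energy. This is impossible. Likewise every plus vertex outside $S$ has a neighbor outside $S$. Hence $S$ is thick.

(b) It suffices to show that some side of $\partial S$ is disjoint from some side of $\partial S_1$. Indeed, every edge of $\partial S_1$ then has an end in the other side of $\partial S$, and so has both ends there. This property is symmetric in $S$ and $S_1$, so let them come from $(i,U,L)$ and $(i_1,U_1,L_1)$ with $i\le i_1$. The connected set $U_1$ is contained in $U$ or disjoint from it, so it lies on one side of $\partial S$. The other side is connected and misses $U_1$, so it is contained in $L_1$ or disjoint from $L_1$.
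\end{proof}

\subsection{The key lemmas}
For a frame $\phi$, let $\Gamma(\phi)$ be the set of $v\in\Lambda$ such that $\phi$ is non-constant on some edge at $v^+$ or $v^-$. Say that $f$ \textit{fits} $\phi$ if $\phi$ holds $f$ at all lifts of $B_1(\Gamma(\phi))$. In the finite case we allow $f$ to be replaced by a translate $f+\text{const}$ in this definition.

\begin{lem}\label{lem.Peierls}
For every non-constant tame frame $\phi$,
\[\pr(f\text{ fits }\phi)\le q\exp\Big(-\frac{\cE(\phi)}{1024q}\Big).\]
\end{lem}

Fix a pair $p=\{x,x'\}$ of vertices of $H$, with $x'\notin\tilde\Lambda$ in the infinite case. Let $t_p(f)$ be the sum of $w(\partial S)$ over those $S\in\cB(f)$ for which $\partial S$ separates $p$.

\begin{lem}\label{lem.container}
There is a family $\cF$ of tame frames such that
\begin{enumerate}
\item[(a)] every $f$ with $t_p(f)>0$ fits some $\phi\in\cF$ with $\cE(\phi)\ge t_p(f)$;
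\item[(b)] for every $s\ge\kappa$, at most $e^{O(\theta s)}$ members of $\cF$ have energy at most $s$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{MT_general} assuming Lemmas \ref{lem.Peierls} and \ref{lem.container}]
Let $t\ge\kappa$, so that $q\le D\le e^{\theta t}$. Splitting $\cF$ dyadically by energy, we get for small enough $c_0$
\begin{equation}\label{main.tail}
\pr(t_p(f)\ge t)\le\sum_{i\ge0}q\exp\Big(O(2^i\theta t)-\frac{2^it}{1024q}\Big)\le \exp\Big(-\frac{t}{4096q}\Big).
\end{equation}
By \eqref{thick.weight}, $t_p(f)$ is either $0$ or at least $\kappa$, so the final bound holds for all $t>0$.

Take $p=\{u^+,v^-\}$. If $f(u)-f(v)\ge M+k$, then $\phi_f(u^+)-\phi_f(v^-)\ge k$. By \eqref{decomp} at least $k$ bonds separate $p$, so $t_p(f)\ge k\kappa$. This proves \eqref{tail1}, and taking $v\notin\Lambda$ proves (b).

Suppose $f(u)-f(v)\ge(2r+3)M+k$. By \eqref{bounds}, we have $\phi_f\ge f(u)-(r+2)M$ on the lifts of $B_r(u)$, and $\phi_f\le f(v)+(r+1)M$ on the lifts of $B_r(v)$. Both sets of lifts are connected. So at least $k$ levels $i$ each contribute a bond that has these two sets on opposite sides. By Lemma \ref{lem.iso}, $t_p(f)\ge kh(\beta_r/2)$, and \eqref{tail2} follows from \eqref{main.tail}.
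\end{proof}

\subsection{Proof of Lemma \ref{lem.Peierls}}
Write $\Gamma=\Gamma(\phi)$, and assume that some $f$ fits $\phi$. For $v\notin\Gamma$ the two lifts of $v$ have a common value $\phi(v)$. Adjacent vertices outside $\Gamma$ have the same value. Since $\delta_v\ge-M$ on $\Gamma$ and $\delta_v=0$ elsewhere, \eqref{bounds} applies.

Let $\mathcal N$ be the number of $M$-Lipschitz functions $g$ on $G[\Gamma]$ with $g(v)\in[\phi(v^-),\phi(v^+)+M]$ for all $v$. Given $f$ that fits $\phi$ (translated as in the definition) and $\zeta:\Gamma\to[0,M]$, let $f'$ equal $\zeta$ on $\Gamma$ and $f-\phi$ elsewhere. Then $f'$ takes values in $[0,M]$ on $B_1(\Gamma)$, so it is $M$-Lipschitz. In the infinite case it also satisfies the boundary condition, because $\phi(v)=0$ whenever $v\notin\Gamma$ has a neighbor outside $\Lambda$. The pair $(f,\zeta)$ is determined by $f'$ and $f|_\Gamma$. In the finite case, $f'$ is determined by $f'-f'(v_0)$ and its value at one fixed vertex of $\Gamma$. Hence
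\begin{equation}\label{erase}
\pr(f\text{ fits }\phi)\le q\cdot q^{-|\Gamma|}\mathcal N.
\end{equation}

Let $(\xi_v)_{v\in\Gamma}$ be independent and uniform in the real interval $(0,1)$, and put $g(v)=\phi(v^-)+\lfloor(q+\delta_v)\xi_v\rfloor$. Let $\Sigma=\sum_v|\delta_v|$. We have $\log(1+z)\le z-z^2/4$ for $|z|<1$, and $\delta_v^2\ge|\delta_v|$. Therefore
\begin{equation}\label{box}
\log\big(q^{-|\Gamma|}\mathcal N\big)\le\frac{W(\phi)}q-\frac{\Sigma}{4q^2}+\log\pr(g\text{ is $M$-Lipschitz}).
\end{equation}

In the rest of this proof, $e$ ranges over the conflicts $u^+v^-$ with $u\ne v$. Both $u$ and $v$ lie in $\Gamma$. Put
\[j_e=\phi(u^+)-\phi(v^-),\qquad \mu_e=\mu(uv),\qquad s_e=\frac{j_e}{8q},\qquad y_e=\frac{32}D+\frac{\mu_e}{32q}.\]
By \eqref{bounds} we have $1\le j_e\le4M$. Since $D/q$ is large, $y_e\le s_e\le1/2$. By tameness, the sum of $y_e$ over the conflicts at the two lifts of any vertex is at most $\frac{64}{1000}+\frac{2}{32q}\le\frac18$.

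Let $A_e$ be the event that $\xi_u>1-s_e$, that $\xi_v<s_e$, and that an independent coin with success probability $y_e/s_e$ succeeds. Then $\pr(A_e)=y_es_e$. On $A_e$ we have $g(u)>\phi(u^+)+M-j_e/4$ and $g(v)<\phi(v^-)+j_e/4$, so $g$ is not $M$-Lipschitz. For distinct $e,e'$, write $e\sim e'$ if they involve a common vertex of $G$. If they use different lifts of such a vertex, then $A_e\cap A_{e'}=\emptyset$. Otherwise they involve exactly one common vertex, and
\[\pr(A_e\cap A_{e'})=y_ey_{e'}\min\{s_e,s_{e'}\}\le y_{e'}\pr(A_e).\]
So Lemma \ref{lem.Suen} applies with $\Delta\le\lambda/8$ and $\eta\le1/8$. It gives
\begin{equation}\label{suen}
\log\pr(g\text{ is $M$-Lipschitz})\le-\frac\lambda2=-\frac{2J_0}q-\frac{J_1}{512q^2},\qquad\text{where } J_0=\frac1D\sum_ej_e,\quad J_1=\sum_e\mu_ej_e.
\end{equation}

Write $\cE(\phi)=\cE_0+\cE_1/q$, where $\cE_0$ is the contribution of the term $1/D$ in the weights. Applying $|z|=2\max\{z,0\}-z$ to each $\phi(u^+)-\phi(v^-)$ and using \eqref{width}, we get
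\[\cE_0\le2J_0+\frac{2\Sigma}D-W(\phi),\qquad \cE_1=2J_1-\sum_v\delta_v\sum_{u\sim v}\mu(uv)+\Sigma\le2J_1+2\Sigma.\]
Combining these with \eqref{box}, \eqref{suen} and $D\ge16q$,
\[\log\big(q^{-|\Gamma|}\mathcal N\big)\le-\frac{\cE_0}q-\frac{\Sigma}{8q^2}-\frac{J_1}{512q^2}\le-\frac{\cE(\phi)}{1024q}.\]
With \eqref{erase}, this proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem.container}}
Say that $S'$ \textit{approximates} $S\sub V(H)$ if it contains $\{P\one_S\ge3/4\}$ and is disjoint from $\{P\one_S\le1/4\}$. Every vertex of $S\sd S'$ then lies in more than $D/4$ edges of $\partial S$, so
\begin{equation}\label{close}
|S\sd S'|\le8w(\partial S)\qquad\text{and}\qquad|\partial S'|\le9Dw(\partial S).
\end{equation}
The following lemma is proved in Section \ref{sec.approx}.

\begin{lem}\label{lem.approx}
For every pair $p$ of vertices of $H$ and every $t\ge\kappa$, there is a family $\cA(p,t)$ of $e^{O(\theta t)}$ sets such that every thick $S$ whose boundary separates $p$ and has weight at most $t$ is approximated by a member of $\cA(p,t)$.
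\end{lem}

We may assume that each member of $\cA(p,t)$ approximates some such $S$. We also need to count collections of objects that lie near one another.

\begin{lem}\label{lem.link}
Suppose that for each pair $p$ of vertices of $H$ and each integer $m\ge1$ we are given a list $\cL(p,m)$ of $e^{O(\theta\kappa m)}$ objects, each of which has a \emph{trace} consisting of at most $D^3m$ vertices. Say that a multiset of objects is \emph{grown from $p$ with size at most $m$} if it can be ordered as $o_1,o_2,\dots$ with $o_i\in\cL(p_i,m_i)$ and $\sum m_i\le m$, where each $p_i$ is either $p$, or an edge within distance $10$ of $p$ or of the trace of an earlier object. Then there are $e^{O(\theta\kappa m)}$ such multisets.
\end{lem}

\begin{proof}
Keep a queue of pairs, starting with $p$ and the edges within distance $10$ of $p$. When a pair reaches the front, record all unrecorded $o_i$ for which $p_i$ is that pair. Then append, in a fixed order, the edges within distance $10$ of their traces. Every object is eventually recorded, and the queue receives at most $N=D^{O(1)}m$ entries. The multiset is determined by the queue positions at which objects are recorded ($\binom{N+m}m=D^{O(m)}$ choices), the sequence of the $m_i$ (at most $2^m$ choices), and the positions of the objects in their lists ($e^{O(\theta\kappa m)}$ choices). Now use $\log D\le\theta\kappa$.
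\end{proof}

Fix $f$ with $t_p(f)>0$. We construct the frame for Lemma \ref{lem.container}(a) in three steps, and let $\cF$ consist of all frames obtained in this way. In the finite case, frames are counted up to additive constants.

\medskip\noindent\textbf{Step 1: the contour.} Let $\gamma$ be the smallest submultiset of $\cB(f)$ that contains every $S$ whose boundary separates $p$, and contains $S_2$ whenever it contains some $S_1$ with $\dist(\partial S_1,\partial S_2)\le5$. Let $X$ be the set of ends of edges in $\bigcup_{S\in\gamma}\partial S$. Put
\[\psi=\text{const}+\sum_{S\in\gamma}\one_S,\qquad t=\cE(\psi)=\sum_{S\in\gamma}w(\partial S)\ge t_p(f),\]
with the constant chosen so that $\psi(x')=\phi_f(x')$. Every conflict of $\psi$ is a conflict of $\phi_f$, and in the infinite case $\psi$ vanishes outside $\tilde\Lambda$. So $\psi$ is a frame.

\begin{claim}\label{claim.local}
$\psi=\phi_f$ on $B_5(X)$.
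\end{claim}

\begin{proof}
Let $S\in\cB(f)\setminus\gamma$, and let $T$ be the side of $\partial S$ that contains $p$. By \eqref{decomp} it suffices to show that $B_5(X)\sub T$. No edge of $\partial S$ meets $B_5(X)$. So by Lemma \ref{lem.bonds}(b), if $S_1\in\gamma$ and some edge of $\partial S_1$ meets $T$, then all vertices within distance $5$ of $\partial S_1$ lie in $T$. This applies when $\partial S_1$ separates $p$, since $T$ is connected. By induction it applies to all of $\gamma$.
\end{proof}

\noindent\textbf{Step 2: a first frame.} For $S\in\gamma$ let $m_S=\lceil w(\partial S)/\kappa\rceil$. By \eqref{thick.weight}, $\sum m_S\le2t/\kappa$. Order $\gamma$ so that each $\partial S$ separates a pair $p_S$ that is either $p$ or an edge within distance $5$ of an earlier bond. By Lemma \ref{lem.bonds}(a) we can choose $S'\in\cA(p_S,m_S\kappa)$ approximating $S$. Let the trace of $S'$ be the set of ends of edges of $\partial S'$. By \eqref{close} it has at most $D^3m_S$ vertices. If $yz\in\partial S$ with $y\in S$, then by thickness $B_1(y)$ meets $S'$ and $B_1(z)$ meets its complement. So $y$ and $z$ are within distance $1$ of the trace. Thus the sets $S'$ are grown from $p$ with size at most $2t/\kappa$, for the lists $\cA(\cdot,m\kappa)$. Put
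\[\phi_0=\psi+\sum_{S\in\gamma}(\one_{S'}-\one_S)=\text{const}+\sum_{S\in\gamma}\one_{S'}.\]
By Lemma \ref{lem.bonds}(a) and \eqref{close},
\begin{equation}\label{wider}
\begin{gathered}
\phi_0\ge\psi\text{ at plus vertices},\qquad\phi_0\le\psi\text{ at minus vertices},\\
\phi_0=\psi\text{ outside }X,\qquad\|\phi_0-\psi\|_1\le8t.
\end{gathered}
\end{equation}
In the infinite case the constant is determined by the fact that $\phi_0$ has finite support, and we make $\phi_0$ a frame as follows. Reset it to $0$ outside $\tilde\Lambda$. For each $v\in\Lambda$ with a neighbor outside $\Lambda$, replace $\phi_0(v^+)$ by $\min\{\phi_0(v^+),0\}$ and $\phi_0(v^-)$ by $\max\{\phi_0(v^-),0\}$. Since $\psi$ is a frame, \eqref{wider} still holds.

By Lemma \ref{lem.link}, for $s\ge\kappa$ only $e^{O(\theta s)}$ frames $\phi_0$ arise from functions $f$ with $t\le s$. By Claim \ref{claim.local} and \eqref{wider}, $\phi_0$ holds $f$ on $B_5(X)$, and all its conflicts have both ends in $B_1(X)$. Also $W(\phi_0)\le9t$ by \eqref{width}.

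\medskip\noindent\textbf{Step 3: taming.} We run a version of the Kleitman--Winston algorithm \cite{KW}, starting from $\phi=\phi_0$. While $\phi$ is not tame, let $y$ be the first vertex, in a fixed order, that lies in more than $D/1000$ conflicts. If $y$ is a plus vertex, make one of two moves.
\begin{itemize}
\item If $\phi(y)>\bar f(y)$, lower $\phi(y)$ by one.
\item If $\phi(y)=\bar f(y)$, raise $\phi(z)$ by one for every conflict $yz$. Before this move, each such $z$ has $\phi(z)<\bar f(y)\le\bar f(z)$.
\end{itemize}
If $y$ is a minus vertex, do the same with all inequalities and directions reversed. No move creates a conflict, so $\phi$ remains a frame and changes only on $B_1(X)$. It continues to hold $f$ on $B_5(X)$, and each move brings it closer to $\bar f$. So the algorithm stops at a tame frame $\phi_1$, which we put in $\cF$.

We check (a). Every edge on which $\phi_1$ is non-constant lies in $B_2(X)$. So all lifts of $B_1(\Gamma(\phi_1))$ lie in $B_4(X)$, and $f$ fits $\phi_1$. Now consider $\phi^*=\phi_f+\phi_1-\psi$. It equals $\phi_1$ on $B_5(X)$ and $\phi_f$ outside $B_1(X)$, so it is a tame frame that holds $f$ everywhere. Comparing the edges that meet $B_1(X)$ and using the minimality of $\phi_f$, we get
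\[\cE(\phi_1)-\cE(\psi)=\cE(\phi^*)-\cE(\phi_f)\ge0.\]
Hence $\cE(\phi_1)\ge t\ge t_p(f)$.

For (b), suppose $\cE(\phi_1)\le s$. Then $t\le s$, so there are $e^{O(\theta s)}$ choices for $\phi_0$. Moreover $W(\phi_0)-W(\phi_1)\le10s$ by \eqref{width}. A move of the first kind lowers $W$ by $1$, and a move of the second kind lowers it by more than $D/1000$. So there are at most $10s$ moves, and at most $10^4s/D$ are of the second kind. Given $\phi_0$, the frame $\phi_1$ is determined by the times of these latter moves. There are $e^{O(s\log D/D)}\le e^{O(\theta s)}$ choices for them.\qed

\section{Proof of Lemma \ref{lem.approx}}\label{sec.approx}

We round $S$ to a union of cells, count the possible roundings, and then correct the errors. (For dense graphs, an enumeration of small cuts was combined with containers in \cite{CDKP}.)

Fix one of the partitions of $V(H)$ from Lemma \ref{lem.cells}, and put $\sigma=D/(1000\log D)$. A set is \textit{coarse} if it is a union of cells. A \textit{coarse bond} is a bond of the multigraph obtained by identifying each cell to a point, viewed as a set of edges of $H$. A coarse bond $F$ is \textit{stable} if
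\[w(\partial Q\setminus F)\ge|Q|/8\qquad\text{for every coarse $Q$ with }|Q|\le D/2.\]
Both sides of a stable coarse bond have more than $D/2$ vertices, so its weight is at least $\kappa$.

\begin{lem}\label{lem.contract}
For every pair $p$ and every $t\ge\kappa$, at most $e^{O(\theta t)}$ stable coarse bonds of weight at most $t$ separate $p$.
\end{lem}

The proof uses the random contraction method of Karger and Stein \cite{KS}, run in rounds according to cluster size. Contraction is also used in \cite{HST}.

\begin{proof}
Let $s_i=2^iD/2$, and let $i_0<0$ be the largest integer with $s_{i_0}\le\sigma$. Let $I$ be the number of $i\ge0$ with $s_i\le n$ and $h_i\le t$. Then $I\le\theta t$.

Start with the cells as \textit{clusters}, and run rounds $i=i_0,\dots,I-1$. In round $i$, a cluster $Q$ is \textit{active} if $|Q|<2s_i$ and $|Q|\le n$. Each active cluster independently picks an edge of $\partial Q$ with probability proportional to its weight, and we merge clusters along all picked edges. By induction, at the start of round $i$ every cluster has at least $s_i$ or more than $n$ vertices. Say that a coarse bond is \textit{found} if one of its sides is a cluster at the start of some round. One run finds at most $2(I+|i_0|)=O(\theta t)$ coarse bonds that separate $p$. So it suffices to show that each stable coarse bond $F$ with $w(F)\le t$ is found with probability $e^{-O(\theta t)}$.

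Put $a(Q)=w(\partial Q\cap F)$ and $b(Q)=w(\partial Q\setminus F)$. Consider the modified process in which every pick is conditioned to avoid $F$, and which stops when $F$ is found. Each of its clusters lies on one side of $F$. Until it stops, every active cluster has $b(Q)\ge1/D$ by the minimality of $F$, so the process is well defined. By Lemma \ref{lem.iso}, the smaller side of $F$ has fewer than $s_I$ vertices. It cannot be a union of clusters after round $I-1$, so the modified process always finds $F$. Comparing the two processes, it is enough to show that in every run of the modified one,
\begin{equation}\label{cost}
\sum_i\ \sum_{Q\text{ active in round }i}\log\Big(1+\frac{a(Q)}{b(Q)}\Big)=O(\theta t).
\end{equation}
In each round, $\sum_Qa(Q)\le2t$.

If $i<0$, stability gives $b(Q)\ge s_i/8$. These rounds contribute at most $\sum_{i\ge i_0}16t/s_i=O(t/\sigma)=O(\theta t)$.

If $i\ge0$, then $a(Q)+b(Q)\ge h_i$ by Lemma \ref{lem.iso}. Call $Q$ \textit{exceptional} if $b(Q)<h_i/6$. A non-exceptional cluster contributes at most $6a(Q)/h_i$. An exceptional one contributes at most
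\[\log(1+Da(Q))\le\log(Dh_i)+a(Q)/h_i.\]
The terms involving $a(Q)/h_i$ add up to $O(\theta t)$. It remains to bound the number of exceptional clusters.

Fix $\eta\in\{\kappa,2\kappa,4\kappa,\dots\}$, and consider the exceptional clusters from all rounds with $\eta\le h_i<2\eta$. Each has $b(Q)<\eta/3$ and $a(Q)>\eta/3$. They are distinct sets, and form a finite forest under inclusion. Let $a^*(Q)$ be $a(Q)$ minus the sum of $a$ over the children of $Q$. Since $a$ is additive over disjoint subsets of a side of $F$, we have $a^*\ge0$ and $\sum_Q a^*(Q)\le2t$. A leaf has $a^*(Q)>\eta/3$. Suppose $Q$ has exactly one child $Q'$, which was active in round $i'$. Then $Q\setminus Q'$ is a nonempty union of clusters of round $i'$, so $s_{i'}\le|Q\setminus Q'|\le n$ and
\[\eta\le w(\partial(Q\setminus Q'))\le b(Q)+b(Q')+a^*(Q).\]
So again $a^*(Q)>\eta/3$. At least half the nodes of a forest have at most one child, so this forest has at most $12t/\eta$ nodes. The remaining terms in \eqref{cost} therefore total at most
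\[\sum_\eta\frac{12t}\eta\log(2D\eta)=O\Big(\frac{t\log D}\kappa\Big)=O(\theta t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.approx}]
Let $S$ be thick, with $\partial S$ separating $p$ and $w(\partial S)\le t$. We describe an approximation of $S$ by data that take $e^{O(\theta t)}$ values. All the notions involved respect complements, so we may assume that $S$ is finite. The first datum is the partition that Lemma \ref{lem.cells} provides for $S$, for which there are $2D=e^{O(\theta t)}$ choices.

Choose a finite coarse set $S_0$ that minimizes
\[\Phi(S_0)=w(\partial S_0)+\tfrac14|S_0\sd S|,\]
and put $Z=S_0\sd S$. (A minimizer exists: candidates have bounded size, and their components in the contracted graph that miss $S$ can be deleted.) Comparing with the set $S^*$ of Lemma \ref{lem.cells}, which has $|S\sd S^*|\le8t$, gives $\Phi(S_0)\le19t$. So
\[w(\partial S_0)\le19t\qquad\text{and}\qquad|Z|\le76t.\]
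Let $Q$ be coarse with $|Q|\le D/2$. From $\Phi(S_0\sd Q)\ge\Phi(S_0)$ we get $w(\partial Q\cap\partial S_0)\le w(\partial Q\setminus\partial S_0)+|Q|/4$. Also $w(\partial Q)\ge|Q|/2$, and therefore $w(\partial Q\setminus\partial S_0)\ge|Q|/8$. So when we write $\partial S_0$ as a disjoint union of coarse bonds, all of them are stable.

Let $Y=\{y:|N(y)\cap Z|\ge D/4\}$. Choose a maximal set $Y_0\sub Y$ of vertices with pairwise disjoint neighborhoods, and call them \textit{markers}. Then $|Y_0|\le4|Z|/D$ and $Y\sub B_2(Y_0)$. By a \textit{piece} we mean a marker or one of the coarse bonds of $\partial S_0$. The trace of a marker is the marker itself, and the trace of a coarse bond is the set of ends of its edges. Let $T$ be the union of the traces.

\begin{claim}\label{claim.linked}
We have $Z\sub B_4(T)$. Moreover, the pieces cannot be split into two nonempty classes whose traces are at distance more than $10$.
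\end{claim}

\begin{proof}
Let $z\notin B_4(T)$. Then $\one_{S_0}$ is constant on $B_3(z)$, say equal to $0$; the other case is symmetric. Also $B_2(z)$ misses $Y$, so $P\one_S<1/4$ on $B_2(z)$. By thickness $z\notin S$, so $z\notin Z$.

Suppose there is such a splitting. For $i=1,2$, let $T_i$ be the union of the traces and $F_i$ the union of the coarse bonds in class $i$, and let $Z_i=Z\cap B_4(T_i)$. Then $\partial S=\partial S_0\sd\partial Z$ is the disjoint union of the two cuts $F_i\sd\partial Z_i$. Since $\partial S$ is a bond, one of them is empty, say $F_2=\partial Z_2$. Now $F_2$ is the boundary of a coarse set and $H$ is connected, so $Z_2$ is coarse. It is nonempty, because class $2$ contains a coarse bond or a marker. Thus
\[\Phi(S_0\sd Z_2)=w(F_1)+\tfrac14|Z_1|<\Phi(S_0),\]
a contradiction.
\end{proof}

Either one of the coarse bonds of $\partial S_0$ separates $p$, or $p$ meets $Z$ and so is within distance $4$ of $T$. Let $\cL(p',m)$ consist of the two vertices of $p'$ and the stable coarse bonds of weight at most $m\kappa$ that separate $p'$. By Lemma \ref{lem.contract}, these lists satisfy the hypothesis of Lemma \ref{lem.link}. By Claim \ref{claim.linked}, the pieces are grown from $p$ with size at most $2w(\partial S_0)/\kappa+|Y_0|=O(t/\kappa)$. Hence there are $e^{O(\theta t)}$ choices for $S_0$ and $Y_0$.

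Outside $B_2(Y_0)$ we already have $|P\one_{S_0}-P\one_S|<1/4$. Inside, we use an energy decrement argument as in \cite{FK}. Start with $g=\one_{S_0}$. While some $y\in B_2(Y_0)$ has $|Pg(y)-P\one_S(y)|\ge1/4$, add $\pm\frac14\one_{N(y)}$ to $g$, with the sign opposite to that of the error. This lowers $\|g-\one_S\|_2^2$ by at least $D/8-D/16=D/16$. So the process stops within $16|Z|/D$ steps. Put $k=\lfloor1216t/D\rfloor$, which bounds both the number of steps and $|Y_0|$. The final $g$ is determined by a multiset of at most $k$ signed vertices of $B_2(Y_0)$. There are at most $\binom{4D^2k+k}{k}=D^{O(k)}=e^{O(\theta t)}$ of these. Finally,
\[S'=\{y\in B_2(Y_0):Pg(y)>1/2\}\cup\{y\notin B_2(Y_0):P\one_{S_0}(y)>1/2\}\]
approximates $S$ and is determined by $S_0$, $Y_0$ and $g$.
\end{proof}

\section{Proof of Theorems \ref{MT_finite} and \ref{MT_infinite}}\label{sec.trans}

In this section $G$ is vertex-transitive, and is either finite or of superlinear growth. Write $\ell=\diam(G)$. ``Invariant'' means invariant under all automorphisms of $G$. We need a fractional matching that gives large weight to every cut. The first lemma provides one for each scale, by the averaging argument of Coulhon and Saloff-Coste \cite{CSC}.

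\begin{lem}\label{lem.flow}
For every $r\ge1$ there is an invariant fractional matching $\nu_r$ such that
\[\nu_r(\partial A)=\Omega\big(\min\{|A|,\beta_r\}/r\big)\]
whenever $|A|\le\beta_r/2$, and, if $G$ is finite, whenever $|A|\le n/2$.
\end{lem}

The second lemma says that balls grow faster than linearly until the graph looks like a line. It is an elementary dichotomy of the kind used by Benjamini, Finucane, and Tessera \cite{BFT}. Much sharper results are in \cite{TT}.

\begin{lem}\label{lem.growth}
Let $r_i=2\cdot61^i$. If $G$ is infinite, then $\beta_{r_i}\ge62^iD$ for all $i\ge0$. If $G$ is finite, there are $I\ge0$ and $1\le r^*\le120r_I$ such that $\beta_{r_i}\ge62^iD$ for $i\le I$ and $\beta_{r^*}=\Omega(r^*n/\ell)$.
\end{lem}

\begin{proof}[Derivation of Theorems \ref{MT_finite} and \ref{MT_infinite}]
Let $r$ be as in Theorem \ref{MT_finite}(b), or $r=1$ when proving (a). For a small absolute constant $c_1$,
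\[\mu=c_1\Big(\sum_{i\ge0}(61/62)^{i/2}\nu_{r_i}+\nu_{r^*}+\nu_r\Big)\]
is an invariant fractional matching. In the infinite case we put $I=\infty$, omit the last two terms, and omit all terms below that involve $n$.

Let $A$ be finite with $D/8\le|A|\le n/2$, and let $i\ge0$ be least with $|A|\le62^iD/2$. Then $|A|=\Theta(62^iD)$. If $i\le I$, the term $\nu_{r_i}$ gives $\mu(\partial A)=\Omega((62/61)^{i/2}D)$. If $i>I$, the term $\nu_{r^*}$ gives $\mu(\partial A)=\Omega(\min\{(62/61)^iD,n/\ell\})$. So for an absolute $\alpha>0$,
\[\mu(\partial A)=\Omega\big(\min\{D(|A|/D)^\alpha,\ n/\ell\}\big).\]
If $G$ is edge-transitive, then $\mu$ is constant and at most $1/d$, so $w\ge\mu/2$. In general $w\ge\mu/q$. In both cases $w\ge M\mu/(2K)$, and hence
\[h_j=\Omega\Big(\min\Big\{\frac{2^{\alpha j}MD}K,\ \frac{Mn}{K\ell},\ \frac nM\Big\}\Big).\]
By \eqref{diam} and $K\ge M^2d/n$, we get $h_0=\Omega(MD/K)$. Therefore
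\[M\theta=O\Big(\frac{K\log D}D+\frac{K\ell\log n}n+\frac{M^2\log n}n\Big).\]
We have $K\le2M^2$, and the assumption $d\ge CK\log(2M)$ implies $n\ge CM^2\log(2M)$. With the assumption on the diameter, all three terms are as small as we like when $C$ is large. So Theorem \ref{MT_general} applies. It gives Theorem \ref{MT_finite}(a) and, with the symmetry $f\mapsto M-f$, Theorem \ref{MT_infinite}.

For Theorem \ref{MT_finite}(b), the term $\nu_r$ gives $r\,h(\beta_r/2)=\Omega(\min\{M\beta_r/K,\ n/M\})$. This exceeds any given multiple of $\log n$ when $C$ is large. By \eqref{tail2} with $k=rM$, we have $\pr(f(u)-f(v)\ge6Mr)\le n^{-3}$ for all $u,v$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.flow}]
For an orbit $\mathcal O$ of directed edges, let $d^+_{\mathcal O}$ and $d^-_{\mathcal O}$ be its out-degree and in-degree. Suppose first that $d^-_{\mathcal O}>(1+1/r)d^+_{\mathcal O}$ for some $\mathcal O$. Then $G$ is infinite, and $\mathcal O$ differs from its reverse. Put weight $1/(d^+_{\mathcal O}+d^-_{\mathcal O})$ on the underlying edges. At least $(d^-_{\mathcal O}-d^+_{\mathcal O})|A|$ of them enter any finite set $A$, so $\partial A$ has weight at least $|A|/(2r+1)$.

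Now suppose that $d^-_{\mathcal O}\le(1+1/r)d^+_{\mathcal O}$ for all $\mathcal O$. From each vertex $x$, send a uniformly random geodesic to a uniformly random vertex of $B_r(x)$. Let $\lambda_i$ be the expected number of paths that are at a given vertex after $i$ steps. Let $\lambda_{i,\mathcal O}$ be the expected number whose next step is a given edge of $\mathcal O$. Then $\lambda_0=1$ and
\[\lambda_{i+1}=\sum_{\mathcal O}d^-_{\mathcal O}\lambda_{i,\mathcal O}\le(1+1/r)\sum_{\mathcal O}d^+_{\mathcal O}\lambda_{i,\mathcal O}\le(1+1/r)\lambda_i.\]
So in expectation at most $3(r+1)\le6r$ paths visit a given vertex. Let $\nu'_r(e)$ be the expected number of paths through $e$, divided by $12r$. This is an invariant fractional matching, and
\begin{equation}\label{flow}
12r\,\nu'_r(\partial A)\ge\sum_{x\in A}\frac{|B_r(x)\setminus A|}{\beta_r}\ge|A|\Big(1-\frac{|A|}{\beta_r}\Big).
\end{equation}
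This handles $|A|\le\beta_r/2$, and for infinite $G$ we take $\nu_r=\nu'_r$.

Let $G$ be finite. Fix a geodesic $\Pi$ of length $\ell$, and let $g$ be a uniformly random automorphism. Then $\nu_\Pi(e)=\frac n{2\ell}\pr(e\in g\Pi)$ is invariant and has total weight $n/2$, so it is a fractional matching. Put $\nu_r=(\nu'_r+\nu'_\ell+\nu_\Pi)/3$. Let $\beta_r/2<|A|\le n/2$ and $k=\lceil2|A|/\beta_r\rceil\le4|A|/\beta_r$. It suffices to show that $\nu_r(\partial A)=\Omega(|A|/(kr))$. If $3kr>\ell$, this follows from \eqref{flow} for $\nu'_\ell$. So assume $3kr\le\ell$.

The function $\rho(x,y)=n\,\pr(gx\in A,\ gy\notin A)=\frac n2\mathbb E|\one_A(gx)-\one_A(gy)|$ is a pseudometric. The $\rho$-length of $\Pi$ is $\ell\,\nu_\Pi(\partial A)$. Hence some subpath with $3kr$ edges has $\rho$-length at most $6kr\,\nu_\Pi(\partial A)$. Let $x$ be its first vertex, and let $Y$ be a union of $k$ disjoint balls of radius $r$ centered on it. Since $|Y|\ge2|A|$, the average of $\rho(x,y)$ over $y\in Y$ is at least $|A|/2$. For any $z$, the average of $\rho(z,y)$ over $y\in B_r(z)$ equals the middle expression in \eqref{flow}. By the triangle inequality,
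\[|A|/2\le6kr\,\nu_\Pi(\partial A)+12r\,\nu'_r(\partial A).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.growth}]
Let $\beta^\circ(r)=\beta_{r-1}$ be the size of an open ball of radius $r$, so that $\beta^\circ(r_0)=D$. Let $I\le\infty$ be the least $i$ such that $120r_i>\ell$ or $\beta^\circ(61r_i)<62\beta^\circ(r_i)$. Then $\beta_{r_i}\ge62^iD$ for all finite $i\le I$. If $I=\infty$ we are done, and if $120r_I>\ell$ we take $r^*=\ell$. In the remaining case put $r=r_I$. We show that
\begin{equation}\label{linear}
\beta_L=O(L\beta_r/r)\qquad\text{for all }L\ge r.
\end{equation}
For infinite $G$ this contradicts superlinear growth. For finite $G$, taking $L=\ell$ shows that $r^*=r$ works.

Any vertex $z$ is the midpoint of a geodesic of length $120r$. Mark points $z_{-30},\dots,z_{30}$ on it at spacing $2r$. The open $r$-balls around them are disjoint and lie in the open $61r$-ball around $z$, which has no room for one more. So each $y\in B_{60r}(z)$ is at distance less than $2r$ from some $z_i$. Put $\pi_z(y)=2ri$ for such an $i$. Then $\pi_z(z)=0$, and $\pi_z$ changes distances by at most $4r$.

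Let $Z$ be a maximal set of vertices with pairwise distances at least $20r$. Call two points of $Z$ \textit{close} if their distance is at most $60r$. Join distinct close points $z,z'$ unless some point of $Z$ is within distance $\dist(z,z')-r$ of both. By induction on distance, any two close points are connected by at most $2^{60}$ joins.

Each $z\in Z$ is joined to at most two points. Indeed, let $z',z''\in Z\setminus\{z\}$ be distinct and close to $z$, with $\pi_z(z')$ and $\pi_z(z'')$ of the same sign and $|\pi_z(z')|\ge|\pi_z(z'')|$. Both $|\pi_z(z'')|$ and $|\pi_z(z')-\pi_z(z'')|$ are at least $16r$, and their sum is $|\pi_z(z')|$. So $z''$ is within distance $|\pi_z(z')|-12r\le\dist(z,z')-8r$ of both $z$ and $z'$. Hence $z'$ is not joined to $z$.

Fix $z\in Z$. Following a geodesic in steps of length $20r$, we see that every vertex of $B_L(z)$ is within distance $20r$ of a point of $Z$ that is reached from $z$ by $O(L/r)$ joins. By the degree bound there are $O(L/r)$ such points. Since $\beta_{20r}\le\beta^\circ(61r)<62\beta_r$, this proves \eqref{linear}.
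\end{proof}

\end{document}
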